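\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
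\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\argmin}{\operatorname*{arg\,min}}

\title{Learning the Best Robust Classifier:\\ Boundary Regularity and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under anisotropic smoothness and margin conditions, Zhang, Peng and Yang (2026) found the minimax rate $\cR_{n,r}$ of the adversarial risk at radius $r$ in excess of the ordinary Bayes risk. That rate includes a cost which no classifier can avoid, so it does not say how well the best robust classifier can be learned. We determine the minimax rate relative to the optimal adversarial risk, over the same class of distributions. In dimension $d\ge4$ it has the exact order $\cR_{n,r}(1+nr^d)^{-2/(d+1)}$, uniformly in the sample size and in all small radii. For $d=2,3$ the same holds with exponent $1/2$, up to a logarithmic factor. The rate has a second phase transition at $r\asymp n^{-1/d}$. Beyond it, a penalized classifier that uses no smoothness or margin parameter satisfies an oracle inequality with leading constant $1+o(1)$, and $\cR_{n,r}$ is asymptotically equal to the worst-case unavoidable cost.
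\end{abstract}

{\small\noindent\textbf{Keywords.} Adversarial classification; minimax regret; oracle inequality; nonlocal perimeter; metric entropy.\par}

\section{Introduction}

A classifier facing an adversary loses accuracy for two reasons. Some inputs lie within reach of any useful decision boundary, and these are lost even if the distribution is known. In addition, the boundary that best withstands the attack has to be learned from data. Only the second loss can be reduced by a better method or a larger sample.

\citet{ZPY} determined the minimax order of the sum of these two losses in a nonparametric model. Once the attack term in their rate dominates, the rate equals the worst-case order of the first loss alone. It then stops decreasing with the sample size, and the order of the second loss is left open.

This paper answers three questions about that second loss.
\begin{itemize}
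\item For which radii is it negligible compared with the unavoidable cost?
\item What is its minimax rate, jointly in the sample size and the radius?
\item Can this rate be reached without knowing the smoothness and margin parameters?
\end{itemize}

\subsection{Adversarial regret}

Let $(X,Y)\sim P$ take values in $[0,1]^d\times\{0,1\}$, and put $\eta(x):=P(Y=1\mid X=x)$ and $A_r(x):=\{x'\in[0,1]^d:\|x'-x\|_2\le r\}$. A classifier $f$ has adversarial risk
\[
L_r(f):=P\{\exists x'\in A_r(X):f(x')\ne Y\}.
\]
Write $L_r^*:=\inf_fL_r(f)$, so that $L_0^*$ is the ordinary Bayes risk. The excess risk studied by \citet{ZPY} splits as
\[
\cE_r(f):=L_r(f)-L_0^*=\Reg_r(f)+\cE_r^*,\qquad
\Reg_r(f):=L_r(f)-L_r^*,\qquad \cE_r^*:=L_r^*-L_0^*.
\]
We call $\Reg_r(f)$ the \emph{adversarial regret}. Let $\cR_{n,r}$ and $\cM_{n,r}$ be the minimax values of $\E\cE_r(\wh f)$ and $\E\Reg_r(\wh f)$ over their model class. They show that $\cR_{n,r}\asymp a_n+\psi(r)$, where $a_n$ is the ordinary classification rate and $\psi(r)$ is the attack term in \eqref{eq:psi} below. This gives $\cM_{n,r}\lesssim a_n+\psi(r)$. Our main result, Corollary~\ref{cor:minimax}, is
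\[
\cM_{n,r}\asymp\frac{a_n+\psi(r)}{(1+nr^d)^{2/(d+1)}},\qquad d\ge4,
\]
for all $n$ and all small $r$. For $d=2,3$ the exponent is $1/2$, and our bounds match up to a logarithmic factor. We do not determine the rate for $d=1$.

\subsection{Related work}

The closest work is \citet{ZPY}, which extends the ordinary rates of \citet{AT} to worst-case attacks. We keep its model and use its main theorem as an input. The regression functions in our lower bound are variants of the ones constructed there.

Regret has been studied in more restricted settings. \citet{Dan} give minimax rates for Gaussian mixtures, and \citet{Dohmatob} competes with the best robust linear rule. \citet{Liu} prove upper bounds for neural networks, with $\eta$ bounded away from $1/2$ in the classification case. \citet{Jog} bounds the sample size needed to estimate the optimal robust risk of Gaussian-smoothed distributions. \citet{KK} obtain limit theorems and generalization bounds when the hard constraint on the attack is replaced by a regular transport cost. To our knowledge, the order of $\cM_{n,r}$ was not known for radii at which $\psi(r)$ dominates $a_n$.

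Our proofs draw on the geometric theory of adversarial training. \citet{BGM} identify the adversarial term with a nonlocal perimeter. \citet{MMS} bound the Hausdorff distance from population and empirical minimizers to the Bayes rule by comparison arguments. Lemma~\ref{lem:regular} adapts the density estimates of \citet{CDNV} for perimeters of Minkowski type to rough weights and a bulk term. In the lower bound we certify optimality by matching the two classes, which is the easy direction of the transport duality of \citet{BCM} and \citet{PJ}. The balance equation \eqref{eq:balance} is the first-order condition of \citet{GM}, used here to define a density.

The exponent $2/(d+1)$ is familiar from the estimation of convex sets \citep{MT}. It enters here through the entropy bound of \citet{Bronshtein}. The penalty we use is related to those for dyadic decision trees \citep{SN}.

\subsection{Organization}

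Section~\ref{sec:setup} describes the risk geometrically and states the model. Section~\ref{sec:minimax} presents the upper and lower bounds. Section~\ref{sec:adaptive} treats adaptation, and Section~\ref{sec:conclusion} lists what remains open. The appendices contain the proofs.

\section{Problem formulation}\label{sec:setup}

Classifiers are Borel maps from $[0,1]^d$ to $\{0,1\}$. The marginal $P_X$ has a density $\mu$, and we put $p_1:=\eta\mu$ and $p_0:=(1-\eta)\mu$.

\subsection{A geometric characterization of adversarial risk}

For a classifier $f$, define
\[
U_y(f):=\{x:f\equiv y\text{ on }A_r(x)\},\qquad V(f):=[0,1]^d\setminus\{U_0(f)\cup U_1(f)\}.
\]
The quantity $B_r(f):=P_X\{V(f)\}$ is the boundary susceptibility probability of \citet{ZPY}. The robust accuracy of $f$ is
\begin{equation}\label{eq:W}
W(f):=1-L_r(f)=\int_{U_0(f)}p_0+\int_{U_1(f)}p_1.
\end{equation}
Let $\cD_j$ be the partition of $[0,1]^d$ into dyadic cubes of side $2^{-j}$. Let $\cF$ be the countable class of classifiers that are constant on the cubes of some $\cD_j$. We record three elementary facts.

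\begin{lemma}\label{lem:sets}
Let $r>0$.
\begin{enumerate}
\item[(i)] If $x\in U_0(f)$ and $x'\in U_1(f)$, then $\|x-x'\|_2>2r$.
\item[(ii)] If $E_0,E_1\subset[0,1]^d$ and $\dist(x,E_0)>2r$ for all $x\in E_1$, then some classifier $f$ has $E_y\subset U_y(f)$ for $y=0,1$.
\item[(iii)] $\inf_{f\in\cF}L_r(f)=L_r^*$.
\end{enumerate}
\end{lemma}

\subsection{Model class and assumptions}

Fix $\bm\beta\in(0,\infty)^d$, with minimum $\beta_-$, maximum $\beta_+$ and harmonic mean $\bar\beta$. The next four conditions are those of \citet{ZPY}.

\begin{assumption}[Smoothness]\label{ass:holder}
The function $\eta$ is continuous. For each $j$, with $m_j:=\lceil\beta_j\rceil-1$, its sections in coordinate $j$ have continuous derivatives of orders $1,\dots,m_j$ bounded by $L$, and
$|\partial_j^{m_j}\eta(x+te_j)-\partial_j^{m_j}\eta(x)|\le L|t|^{\beta_j-m_j}$.
\end{assumption}

\begin{assumption}[Margin]\label{ass:margin}
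$P_X\{|\eta-1/2|\le u\}\le C_\alpha u^\alpha$ for all $u>0$, where $\alpha>0$.
\end{assumption}

\begin{assumption}[Density]\label{ass:density}
$0<\mu_-\le\mu\le\mu_+<\infty$ on $[0,1]^d$.
\end{assumption}

\begin{assumption}[Range]\label{ass:range}
$\alpha\bar\beta\le d$ and $\alpha(1\wedge\beta_+)\le1$.
\end{assumption}

Let $\cP$ be the class of distributions satisfying these conditions. With infima over classifiers built from $n$ independent observations, define
\[
\cR_{n,r}:=\inf_{\wh f}\sup_{P\in\cP}\E\cE_r(\wh f),\qquad
\cM_{n,r}:=\inf_{\wh f}\sup_{P\in\cP}\E\Reg_r(\wh f),\qquad
\Psi_r:=\sup_{P\in\cP}\cE_r^*.
\]
Since $\cE_r=\Reg_r+\cE_r^*$ and both terms are nonnegative,
\begin{equation}\label{eq:sandwich}
0\le\cR_{n,r}-\Psi_r\le\cM_{n,r}\le\cR_{n,r}.
\end{equation}
Put $a_n:=n^{-\bar\beta(1+\alpha)/(2\bar\beta+d)}$, $\psi(0):=0$ and, for $0<r\le1$,
\begin{equation}\label{eq:psi}
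\psi(r):=\begin{cases}
r^{\beta_-(1+\alpha)/(\beta_-+1)},&\alpha\beta_-<1,\\
r\log(e/r),&\alpha\beta_-=1,\ \beta_->1,\\
r,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}[\citealp{ZPY}, Theorem 2.1 and Corollaries 3.2, 3.6, 3.7]\label{thm:ZPY}
Every classifier satisfies $B_r(f)\le2\cE_r(f)$. If $C_\alpha$ is sufficiently large, then for $n\ge1$ and $0\le r\le1$,
\[
\cR_{n,r}\asymp a_n+\psi(r),\qquad\Psi_r\asymp\psi(r).
\]
The two upper bounds hold for every $C_\alpha$.
\end{theorem}

\section{Minimax rates}\label{sec:minimax}

From now on $d\ge2$. Set
\[
\kappa:=\min\Big\{\frac12,\frac2{d+1}\Big\},\qquad
\ell_{n,r}:=\begin{cases}
1,&d\ge4\ \text{ or }\ nr^d<1,\\
\log(enr^3),&d=3,\ nr^d\ge1,\\
\log^{3/2}(e/r),&d=2,\ nr^d\ge1,
\end{cases}
\]
and, for $nr^d\ge1$, let $\Phi_{n,r}:=(nr^d)^{-\kappa}\ell_{n,r}$.

\subsection{Penalized dyadic classifier and upper bound}

Let $0<r\le1$. Define the integers $J$ and $k_0$ by
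\[
\frac r{8d^2}<\rho:=2^{-J}\le\frac r{4d^2},\qquad k_0:=\lceil2\log_2J\rceil.
\]
Then $J\ge4$, $k_0\le J$ and $J^2\le2^{k_0}\le2J^2$. Let $N_j(f)$ be the number of cubes of $\cD_j$ that meet $V(f)$. We measure the complexity of $f$ by
\[
K(f):=\max\Big\{K_0,\ \max_{0\le k\le k_0}2^{k(d-1)}N_{J-k}(f)\Big\},\qquad K_0:=2^{J(d-1)}.
\]
For a flat boundary, all terms of the inner maximum have the same order. A boundary made of scattered small pieces is charged more. The next lemma shows that nearly optimal classifiers do not incur this extra charge.

\begin{lemma}\label{lem:regular}
Under Assumptions~\ref{ass:holder} and~\ref{ass:density}, every classifier with $\Reg_r(f)\le r^{d+1}$ satisfies
\[
K(f)\le Cr^{-d}\{B_r(f)+r\}.
\]
\end{lemma}

Let $\wh L_r(f):=n^{-1}\sum_{i=1}^n\1\{X_i\notin U_{Y_i}(f)\}$ be the empirical adversarial risk. For $nr^d\ge1$, define
\begin{equation}\label{eq:estimator}
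\wh f_r\in\argmin_{f\in\cF}\{\wh L_r(f)+4\lambda K(f)\},\qquad\lambda:=C_1r^d\Phi_{n,r},
\end{equation}
where $C_1=C_1(d,\mu_+)\ge1$ is the constant in Lemma~\ref{lem:deviation}. The objective takes finitely many values, and we choose the first minimizer in a fixed enumeration of $\cF$.

\begin{theorem}\label{thm:oracle}
Let $0<r\le1$ and $nr^d\ge1$. For every $P$ satisfying Assumptions~\ref{ass:holder} and~\ref{ass:density},
\[
\E\cE_r(\wh f_r)\le(1+C\Phi_{n,r})\,\cE_r^*+C\Phi_{n,r}\,r,
\]
where $C$ depends only on $d,\beta_-,L,\mu_-$ and $\mu_+$.
\end{theorem}

The theorem compares $\wh f_r$ with the best classifier for each individual distribution, and needs no margin condition. It says that $\E\Reg_r(\wh f_r)\le C\Phi_{n,r}(\cE_r^*+r)$. Over $\cP$ we have $\cE_r^*+r\le C\psi(r)$ by Theorem~\ref{thm:ZPY}. Using $\cM_{n,r}\le\cR_{n,r}$ when $nr^d<1$, we obtain the following bound.

\begin{corollary}\label{cor:upper}
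For all $n\ge1$ and $0\le r\le1$,
\[
\cM_{n,r}\le C\{a_n+\psi(r)\}(1+nr^d)^{-\kappa}\ell_{n,r}.
\]
\end{corollary}

\subsection{Geometric mechanism for the lower bound}

An optimal robust boundary prefers regions of low density, so its position depends on $\mu$ as well as on $\eta$. We fix a regression function that forces about $\psi(r)/r$ parallel boundary sheets. Each sheet is divided into patches of width $w\le r$. On each patch, the boundary may stay flat or bend by about $w^2/r$. We design a density under which all these choices are exactly optimal. A perturbation of the density, too small to be detected, then decides which choice is better on each patch.

Patches of width $r$ give the exponent $1/2$. Patches so narrow that the bend encloses about one observation give the exponent $2/(d+1)$. The construction needs $\mu_-<1<\mu_+$, which only excludes the case where Assumption~\ref{ass:density} forces a uniform design.

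\begin{theorem}\label{thm:lower}
Suppose that $\mu_-<1<\mu_+$ and that $C_\alpha$ is sufficiently large. There are $c,r_0>0$ such that, for all $n\ge1$ and $0\le r\le r_0$,
\[
\cM_{n,r}\ge c\{a_n+\psi(r)\}(1+nr^d)^{-\kappa}.
\]
The bound $c\psi(r)(1+nr^d)^{-\kappa}$ holds even if $\eta$ is known to the learner.
\end{theorem}

\begin{corollary}\label{cor:minimax}
Under the conditions of Theorem~\ref{thm:lower}, uniformly in $n\ge1$ and $0\le r\le r_0$,
\[
\cM_{n,r}\asymp\frac{n^{-\frac{\bar\beta(1+\alpha)}{2\bar\beta+d}}+\psi(r)}{(1+nr^d)^{2/(d+1)}}\qquad\text{if }d\ge4.
\]
If $d\in\{2,3\}$, the same holds with exponent $1/2$, up to the factor $\ell_{n,r}$.
\end{corollary}

Theorem~\ref{thm:oracle} also sharpens the order relation $\cR_{n,r}\asymp a_n+\psi(r)$ to an asymptotic equality. The next statement follows from it, \eqref{eq:sandwich} and $\Psi_r\asymp\psi(r)$.

\begin{corollary}\label{cor:constant}
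If $C_\alpha$ is sufficiently large, $r\le1$ and $nr^d\ge1$, then
\[
1\le\cR_{n,r}/\Psi_r\le1+C\Phi_{n,r}.
\]
In particular, for $d\ge3$, $\cR_{n,r}/\Psi_r\to1$ whenever $nr^d\to\infty$.
\end{corollary}

\begin{remark}[Two transitions]
Let $\psi(r_n^*)=a_n$. We have $r_n^*\le n^{-1/d}$, because $\psi(r)\ge r^{\beta_-(1+\alpha)/(\beta_-+1)}$ and $\beta_-/(d\beta_-+d)\le\bar\beta/(2\bar\beta+d)$. For $d\ge4$, therefore,
\[
\cM_{n,r}\asymp\begin{cases}
a_n,&r\le r_n^*,\\
\psi(r),&r_n^*\le r\le n^{-1/d},\\
\psi(r)(nr^d)^{-2/(d+1)},&n^{-1/d}\le r\le r_0.
\end{cases}
\]
The first two lines also hold for $d=2,3$. In the middle range, the loss from learning is as large as the worst-case unavoidable cost. In the last range the rate improves as $r$ grows, and at a fixed radius it is $n^{-2/(d+1)}$ for all $\alpha$ and $\bm\beta$. For example, take $d=5$, $\alpha=1$ and $\beta_j=1/2$. The regret has order $n^{-1/6}$ without an attack, $n^{-2/15}$ at $r=n^{-1/5}$, and $n^{-1/3}$ at a fixed small radius.
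\end{remark}

\section{Adaptive classification}\label{sec:adaptive}

The classifier \eqref{eq:estimator} depends only on $n,r,d$ and $\mu_+$. For $nr^d\ge1$ it therefore attains the bound of Corollary~\ref{cor:upper} for all $\alpha$, $\bm\beta$ and $L$ at once.

For $nr^d<1$ one can use the holdout classifier of \citet[Theorem 4.3]{ZPY}. With polynomial degree $p$, it has expected excess risk at most $C\{a_n+\psi(r)\}$ whenever $\beta_+<p+1$ and $\alpha\bar\beta<d$. Switching between the two rules at $nr^d=1$ gives a single procedure that attains Corollary~\ref{cor:upper} for all these parameters and all $r\le1$.

\section{Conclusion and Discussion}\label{sec:conclusion}

The loss from learning becomes negligible against the worst-case unavoidable cost once an attack ball contains many observations, up to a logarithmic factor when $d=2$. In that range, smoothness and margin affect the rate only through the amount of boundary that an optimal classifier needs.

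Several questions remain. We do not know the correct logarithmic factors for $d=2,3$. The formula does not extend to $d=1$: there, if $\alpha\beta_-<1$ and $n^{-1}\ll r\ll r_n^*$, then \eqref{eq:sandwich} gives $\cM_{n,r}\asymp a_n$ although $nr\to\infty$. Our lower bound uses the fact that the density is unknown and may be rough, so a smooth or known design could allow faster rates. Finally, we make no claim that \eqref{eq:estimator} can be computed efficiently.

\appendix

\paragraph{Notation for the appendix.}
Write $\Delta:=|\eta-1/2|$, $\eta_1:=\eta$, $\eta_0:=1-\eta$ and $m:=nr^d$. We drop $f$ from $U_y(f)$, $V(f)$ and $N_j(f)$ when it is clear. The constants $c,C>0$ do not depend on $n$, $r$, $f$ or the particular distribution.

\section{Proof of the geometric characterization}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
If $\|x-x'\|_2\le2r$, the midpoint lies in $A_r(x)\cap A_r(x')$, which proves (i). For (ii), take $f:=\1\{\dist(\cdot,E_0)>r\}$.

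For (iii), fix $f$ and let $D_y(x):=\dist(x,\{f=1-y\})$. Then $\{D_y>r\}\subset U_y(f)\subset\{D_y\ge r\}$. Each point of $\{D_y=r\}$ lies on the boundary of an open ball disjoint from this set. The set is therefore null by the Lebesgue density theorem. Let $f_j\in\cF$ take on each cube of $\cD_j$ the value of $f$ at its center. If $D_y(x)>r$, then $x\in U_y(f_j)$ for all large $j$. Fatou's lemma and \eqref{eq:W} give $\liminf_jW(f_j)\ge W(f)$.
\end{proof}

\section{Proof of the upper bound}

\subsection{Regularity of nearly optimal classifiers}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Since $K(f)\le2^{Jd}\le Cr^{-d}$, we may assume that $r$ is smaller than any fixed constant. Let $b:=1\wedge\beta_-$. Changing one coordinate at a time in Assumption~\ref{ass:holder} gives $|\eta(x)-\eta(x')|\le dL\|x-x'\|_\infty^b$.

Fix $x\in V$ and define
\[
Q_t:=\{x'\in[0,1]^d:\|x'-x\|_\infty\le t\},\qquad
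v_y(t):=P_X(Q_t\setminus U_y),\qquad e(t):=P_X(Q_t\cap V).
\]
The set $A_r(x)$ is connected, so it contains a point in the closure of both decision regions. Every point of $[0,1]^d$ at distance less than $r$ from that point lies in $V$. Hence
\begin{equation}\label{eq:start}
v_y(t)\ge e(t)\ge cr^d,\qquad t\ge2r.
\end{equation}
Let $f'$ equal $y$ on $Q_{t+r}$ and $f$ elsewhere. Then $U_y(f')\supset U_y\cup Q_t$ and $U_{1-y}(f')\supset U_{1-y}\setminus Q_{t+2r}$. Since $W(f')\le W(f)+r^{d+1}$,
\begin{equation}\label{eq:compare}
\int_{Q_t\setminus U_y}\eta_y\,dP_X\le\int_{Q_{t+2r}\cap U_{1-y}}\eta_{1-y}\,dP_X+r^{d+1}.
\end{equation}

\emph{Step 1: $\eta$ is close to $1/2$ near $x$.}
Put $a:=r^{b/4}$. For small $r$, we have $|\eta-\eta(x)|\le a$ on $Q_{\sqrt r}$. Suppose that $\Delta(x)\ge2a$. Then $\eta_y\ge1/2+a$ on $Q_{\sqrt r}$ for one label $y$. For $2r\le t\le\sqrt r-2r$, \eqref{eq:compare} gives
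\[
(\tfrac12+a)v_y(t)\le\tfrac12v_y(t+2r)+r^{d+1}.
\]
By \eqref{eq:start}, $r^{d+1}\le av_y(t)/2$, so $v_y(t+2r)\ge(1+a)v_y(t)$. We can iterate this at least $r^{-1/2}/4$ times, and obtain $1\ge cr^d\exp(cr^{-1/4})$. This is false for small $r$. Thus $\Delta\le3a$ on $Q_{\sqrt r}$.

\emph{Step 2: growth of the smaller phase.}
Put $D:=r^{1-b/(8d)}\le\sqrt r$ and let $2r\le t\le D-2r$. Note that $P_X(Q_{t+2r}\cap U_{1-y})=v_y(t+2r)-e(t+2r)$. Step 1 and \eqref{eq:compare} give, for both labels,
\[
v_y(t+2r)\ge v_y(t)+e(t+2r)-12aP_X(Q_D)-2r^{d+1}.
\]
The last two terms are $O(r^{d+b/8})$. By \eqref{eq:start}, the function $v:=\min\{v_0,v_1\}$ therefore satisfies
\begin{equation}\label{eq:growth}
v(t+2r)\ge v(t)+\tfrac12e(t).
\end{equation}

\emph{Step 3: an isoperimetric inequality.}
We claim that
\begin{equation}\label{eq:iso}
e(t)\ge cr\,v(t)^{1-1/d},\qquad2r\le t\le D.
\end{equation}
The function $u:=\min\{1,\dist(\cdot,U_0)/r\}$ is $r^{-1}$-Lipschitz. It equals $0$ on $U_0$ and, by Lemma~\ref{lem:sets}(i), equals $1$ on $U_1$. Hence $\nabla u=0$ almost everywhere outside $V$. The box $Q_t$ has side lengths in $[t,2t]$. The Sobolev--Poincar\'e inequality $\|u-\bar u\|_{L^{d/(d-1)}(Q_t)}\le C\|\nabla u\|_{L^1(Q_t)}$, with $\bar u$ the mean of $u$ on $Q_t$, and Assumption~\ref{ass:density} give
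\[
\min_yP_X(Q_t\cap U_y)^{1-1/d}\le Ce(t)/r.
\]
Also $e(t)^{1-1/d}\le Ce(t)/r$ by \eqref{eq:start}. Since $v(t)=\min_yP_X(Q_t\cap U_y)+e(t)$, the claim follows.

\emph{Step 4: counting cubes.}
Let $s_i:=v(2ri)/r^d$. By \eqref{eq:start}, \eqref{eq:growth} and \eqref{eq:iso}, $s_1\ge c$ and $s_{i+1}\ge s_i+cs_i^{1-1/d}$ as long as $2r(i+1)\le D$. Induction gives $s_i\ge c'i^d$ for a small $c'>0$. Then \eqref{eq:iso} and monotonicity yield
\[
e(t)\ge crt^{d-1},\qquad2r\le t\le D.
\]
Fix $k\le k_0$ and put $t:=\max\{2r,2^k\rho\}\asymp2^k\rho$. For small $r$ we have $t\le D$, since $2^{k_0}\le2J^2$. Choose one point of $V$ in each cube of $\cD_{J-k}$ that meets $V$. The boxes $Q_t$ around these points have bounded overlap. Summing the last display gives $N_{J-k}\,r(2^k\rho)^{d-1}\le CB_r(f)$, that is, $2^{k(d-1)}N_{J-k}\le Cr^{-d}B_r(f)$. Finally, $K_0\le Cr^{1-d}$.
\end{proof}

\subsection{Uniform deviations}

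A \emph{bracket} of size $e$ is a pair of Borel sets $B^-\subset B^+$ with $\Leb(B^+\setminus B^-)\le e$. It covers every set lying between $B^-$ and $B^+$.

\begin{lemma}\label{lem:deviation}
Suppose that $\mu\le\mu_+$ and $m\ge1$. There is $C_1=C_1(d,\mu_+)\ge1$ such that, for every $K\ge K_0$,
\[
\E\sup_{f\in\cF:\,K(f)\le K}|\wh L_r(f)-L_r(f)|\le C_1Kr^d\Phi_{n,r}.
\]
\end{lemma}

\begin{proof}
Fix a label $y$. Let $\nu(g):=(P_n-P)\{g(X)\1\{Y=y\}\}$, where $P_n$ is the empirical measure, and identify sets with their indicators. It suffices to bound $\E\sup_f|\nu(U_y(f))|$.

We use the standard maximal form of Bernstein's inequality. If $\mathcal G$ consists of at most $\exp(H)$ functions with $|g|\le1$ and $\int|g|\le e$, and $H\ge1$, then
\begin{equation}\label{eq:bernstein}
\E\max_{g\in\mathcal G}|\nu(g)|\le C\big\{\sqrt{eH/n}+H/n\big\}.
\end{equation}

\emph{Step 1: brackets.}
We show that, for each $i\ge-k_0$, the sets $U_y(f)$ with $K(f)\le K$ are covered by at most $\exp(H_i)$ brackets of size $e_i$, where
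\[
e_i:=K\rho^d2^{-i},\qquad
H_i:=\begin{cases}CK2^{i(d-3/2)},&i\le0,\\ CK2^{i(d-1)/2},&i\ge0.\end{cases}
\]
Mark a dyadic cube with $*$ if it meets $V$. By Lemma~\ref{lem:sets}(i), any other cube lies entirely in $U_0$ or in $U_1$, and we mark it $0$ or $1$ accordingly.

Let $i=-k\le0$ and $j=J-k$. Take $B_i^-$ to be the union of the cubes of $\cD_j$ marked $y$, and obtain $B_i^+$ by adding those marked $*$. This bracket has size $N_j2^{-jd}\le e_i$. List the mark of $[0,1]^d$ and then, level by level, the marks of the children of all $*$-cubes of level less than $j$. The resulting ternary word determines the bracket and has length $1+2^d\sum_{j'<j}N_{j'}$. Since $N_{j'}$ is nondecreasing in $j'$ and $J\le2^{k_0/2}$,
\[
\sum_{j'<j}N_{j'}\le JK2^{-k_0(d-1)}+2K2^{-k(d-1)}\le3K2^{-k(d-3/2)}.
\]
The right side is at least $1$ because $K\ge K_0$. This proves the claim for $i\le0$.

For $i>0$, start from the marks on $\cD_J$. At most $K$ of these cubes are marked $*$. In each such cube $q$, the set $q\setminus U_y$ is the intersection of $q$ with the union of the closed $r$-balls centered in $\{f=1-y\}$. Apply Lemma~\ref{lem:balls} with $u=2^{-i}$ in each of them and take complements. This proves the claim for $i>0$.

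\emph{Step 2: chaining.}
Let $I\ge0$ be the least integer with $2^{I(d+1)/2}\ge m$. For $-k_0\le i\le I$, let $(B_i^-,B_i^+)$ be the bracket assigned to $U_y(f)$. Then
\[
|\nu(U_y)|\le|\nu(B_{-k_0}^-)|+\sum_{i=-k_0+1}^I|\nu(B_i^-)-\nu(B_{i-1}^-)|+|\nu(B_I^+\setminus B_I^-)|+\mu_+e_I.
\]
The $i$th increment has $L^1$ norm at most $3e_i$ and ranges over at most $\exp(2H_i)$ functions. Moreover, $H_i/n\le Ce_i$ for $i\le I$, and $e_I\le Kr^dm^{-2/(d+1)}$. By \eqref{eq:bernstein}, the expected supremum of all terms except the first is at most
\[
CKr^d\bigg[m^{-1/2}\Big\{\sum_{k=0}^{k_0}2^{-k(d-5/2)/2}+\sum_{i=0}^I2^{i(d-3)/4}\Big\}+m^{-2/(d+1)}\bigg].
\]
The first sum is $O(1)$ for $d\ge3$ and $O(J^{1/2})$ for $d=2$. The second is $O(1)$ for $d=2$, $O(\log(em))$ for $d=3$, and $O(m^{1/2-2/(d+1)})$ for $d\ge4$. As $J\le C\log(e/r)$, the whole expression is at most $CKr^d\Phi_{n,r}$.

\emph{Step 3: coarse scales.}
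The set $B:=B_{-k_0}^-$ is a union of cubes of $\cD_{j_0}$, where $j_0:=J-k_0$. By Lemma~\ref{lem:sets}(i), a cube marked $0$ cannot touch a cube marked $1$. Each interior boundary face of $B$ thus belongs to a $*$-cube. The perimeter of $B$ in $(0,1)^d$ is therefore at most
\[
2dN_{j_0}2^{-j_0(d-1)}\le2dK\rho^{d-1}.
\]
Let $g_j$ be obtained by averaging $\1_B$ over the cubes of $\cD_j$. Poincar\'e's inequality on each cube gives $\|\1_B-g_j\|_1\le C2^{-j}K\rho^{d-1}$. Since $g_{j_0}=\1_B$ and $g_j-g_{j-1}$ is constant on the cubes of $\cD_j$,
\[
|\nu(B)|\le|\nu([0,1]^d)|+CK\rho^{d-1}\sum_{j=1}^{j_0}2^{j(d-1)}\max_{Q\in\cD_j}|\nu(Q)|.
\]
For $j\le j_0$ we have $n2^{-jd}\ge n\rho^d2^{k_0d}\ge cJ$. By \eqref{eq:bernstein}, the last maximum has expectation at most $C(2^{-jd}J/n)^{1/2}$. Writing $j=J-k$, we obtain
\[
\E\sup_f|\nu(B)|\le n^{-1/2}+CKr^dm^{-1/2}\sqrt J\sum_{k=k_0}^{J-1}2^{-k(d-2)/2}.
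\]
The product of $\sqrt J$ and the sum is $O(1)$ for $d\ge3$ and at most $J^{3/2}$ for $d=2$. Finally, $K_0\ge r^{1-d}$ and $d\ge2$ give
\begin{equation}\label{eq:root}
n^{-1/2}\le K_0r^dm^{-1/2}\le K_0r^d\Phi_{n,r}.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Combination of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
For $s\ge0$, let $K_s:=2^sK_0$ and let $Z_s$ be the supremum in Lemma~\ref{lem:deviation} with $K=K_s$. Then $\E Z_s\le\lambda K_s$. Changing one observation changes $Z_s$ by at most $1/n$, so $\operatorname{Var}Z_s\le1/n$ by the Efron--Stein inequality.

Put $Z:=\sum_{s\ge0}(Z_s-2\lambda K_s)_+$. Using $(x-a)_+\le x^2/(4a)$ for $a>0$, and then \eqref{eq:root},
\[
\E Z\le\sum_{s\ge0}\frac{\operatorname{Var}Z_s}{4\lambda K_s}\le\frac1{2n\lambda K_0}\le\lambda K_0.
\]
For each $f\in\cF$ there is an $s$ with $K(f)\le K_s\le2K(f)$. Hence $|\wh L_r(f)-L_r(f)|\le4\lambda K(f)+Z$ for all $f\in\cF$. By \eqref{eq:estimator}, for any fixed $f\in\cF$,
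\[
L_r(\wh f_r)\le\wh L_r(\wh f_r)+4\lambda K(\wh f_r)+Z\le\wh L_r(f)+4\lambda K(f)+Z.
\]
Taking expectations gives $\E L_r(\wh f_r)\le L_r(f)+5\lambda K(f)$.

Let $0<\gamma\le r^{d+1}$. By Lemma~\ref{lem:sets}(iii), some $f\in\cF$ has $\Reg_r(f)\le\gamma$. Theorem~\ref{thm:ZPY} gives $B_r(f)\le2(\cE_r^*+\gamma)$. By Lemma~\ref{lem:regular},
\[
\E\Reg_r(\wh f_r)\le\gamma+C\Phi_{n,r}(\cE_r^*+\gamma+r).
\]
Let $\gamma\to0$.
\end{proof}

\subsection{An auxiliary lemma}

We use the following theorem of \citet{Bronshtein}. The convex functions on $[0,1]^k$ whose absolute values and Lipschitz constants are at most $A$ admit a $u$-net in the supremum norm with at most $\exp(C_{k,A}u^{-k/2})$ elements, for $0<u\le1$.

\begin{lemma}\label{lem:balls}
Let $q\in\cD_J$ and $0<u\le1$. The intersections of $q$ with arbitrary unions of closed balls of radius $r$ are covered by at most $\exp(Cu^{-(d-1)/2})$ brackets of size $u\rho^d$, where $C$ depends only on $d$.
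\end{lemma}

\begin{proof}
One bracket covers the case where some ball contains $q$. Otherwise, discard the balls that miss $q$. The boundary of each remaining ball, with center $a$, contains a point $x^0\in q$. For some coordinate $j$ and some sign, $\pm(x_j^0-a_j)\ge r/\sqrt d$. This sorts the balls into $2d$ groups.

Consider the group $(j,+)$, the others being symmetric. Write $x'$ for the coordinates other than $j$. Since $\rho\le r/(4d^2)$, every $x\in\bar q$ satisfies $x_j>a_j$ and
\[
\|x'-a'\|_2\le r\sqrt{1-1/d}+\sqrt d\,\rho\le r\{1-1/(4d)\}.
\]
Within $q$, the ball is thus the subgraph of $G_a(x'):=a_j+(r^2-\|x'-a'\|_2^2)^{1/2}$. This graph passes through $x^0$, and $\|\nabla G_a\|\le C$, $\|\nabla^2G_a\|\le C/r$.

Rescale $q$ to the unit cube. The rescaled functions are bounded in $C^2$ by a constant $C_d$. If $G$ is their supremum over the group, then $G(\xi)+C_d\|\xi\|_2^2$ is convex, bounded and Lipschitz on $[0,1]^{d-1}$, with bounds depending only on $d$. The union of the group lies between the strict and the closed subgraph of $G$. By Bronshtein's theorem, such unions are covered by $\exp(Cu^{-(d-1)/2})$ brackets of size $u\rho^d/(2d)$ in the original scale. Now take unions over the $2d$ groups.
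\end{proof}

\section{Proof of the lower bound}

\subsection{Statistical component}

By \eqref{eq:sandwich} and Theorem~\ref{thm:ZPY}, $\cM_{n,r}\ge c_2a_n-C_2\psi(r)$ for some $c_2,C_2>0$. This proves Theorem~\ref{thm:lower} when $C_2\psi(r)\le c_2a_n/2$. In the opposite case $a_n\le C\psi(r)$. It therefore suffices to show, with one fixed regression function for each $r$, that
\begin{equation}\label{eq:goal}
\cM_{n,r}\ge c\,\psi(r)(1+m)^{-\kappa},\qquad0<r\le r_0.
\end{equation}

\subsection{Adversarial component}

Relabel the coordinates so that $\beta:=\beta_1=\beta_-$, and put
\[
\varepsilon:=\min\{1/32,\ (1-\mu_-)/3,\ \mu_+-1\}.
\]
We will fix small constants $c_0\le\varepsilon/8$ and $\delta\le1/2$. We then set $\Lambda:=8/c_0$ and take $r_0$ small.

\medskip\noindent\emph{Step 1: the regression function.}
Choose an even smooth function $\chi:\R\to[-1,1]$ that equals $-1$ on $[-1/8,1/8]$ and $1$ outside $(-3/8,3/8)$, and whose only zeros are simple zeros at $\pm1/4$. Put $\zeta:=\sgn(\chi)|\chi|^{1/(\alpha\vee1)}$.

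Lemma~\ref{lem:profile} provides $M\ge c\psi(r)/r$ intervals $I_k\subset[0,1]$ with disjoint interiors, centers $\tau_k$ and lengths $h_k$. It also provides a function $0\le R\le2$ such that
\begin{equation}\label{eq:blocks}
h_k\ge h_k^{\beta+1}\ge\Lambda r,\qquad R\ge h_k^\beta\ \text{ on }I_k.
\end{equation}
Define
\[
\eta(x):=\tfrac12+c_0G(x_1),\qquad G(x_1):=R(x_1)\prod_{k=1}^M\zeta\Big(\frac{x_1-\tau_k}{h_k}\Big).
\]
By the same lemma, Assumption~\ref{ass:holder} holds if $c_0$ is small. Assumption~\ref{ass:margin} holds for every density bounded by $\mu_+$ if $C_\alpha$ is large. Also $\Delta\le2c_0$.

Cut each slab $I_k\times[0,1]^{d-1}$ at $x_1=\tau_k$ into two \emph{half-blocks}. On each half-block, use the isometric coordinates
\[
s:=|x_1-\tau_k|-h_k/4+r\in[r-h_k/4,\,r+h_k/4],\qquad z:=(x_2,\dots,x_d).
\]
Then $\eta\le1/2$ for $s\le r$ and $\eta\ge1/2$ for $s\ge r$. Moreover, $\Delta\ge c_0h_k^\beta$ for $|s-r|\ge h_k/8$. Outside the half-blocks, $\eta\ge1/2$.

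\medskip\noindent\emph{Step 2: the base density.}
Let $0<w\le r$ with $1/w\in\mathbb N$, and tile $\R^{d-1}$ by the grid cells of side $w$. Fix a smooth, nonzero, $\mathbb Z^{d-1}$-periodic function $\varphi$ with values in $[0,1/2]$ that vanishes near the faces of the unit cube. Put
\begin{equation}\label{eq:phi}
t:=\delta w^2/r\le r/2,\qquad\phi(z):=t\varphi(z/w).
\end{equation}
For a continuous function $g$ on $\R^{d-1}$, define its offset
\[
g^+(z):=\max_{\|z'-z\|_2\le2r}\Big\{g(z')+\sqrt{4r^2-\|z-z'\|_2^2}\Big\}.
\]
A point with $s>g^+(z)$ is at distance more than $2r$ from $\{s\le g(z)\}$. In each half-block, let $S:=\{0<s<t\}$ and $S^+:=\{2r\le s\le2r+t\}$. For each cell $Z\subset[0,1]^{d-1}$, define the \emph{cap} and its offset by
\[
O:=\{z\in Z,\ 0<s\le\phi(z)\},\qquad O^+:=\{z\in Z,\ 2r<s\le\phi^+(z)\}.
\]
Lemma~\ref{lem:transport} gives a map $T:S\to S^+$ and a function $\cJ$ on $S$, with $\|Tx-x\|_2=2r$ and $|\cJ-1|\le C\delta$. For all measurable $F\ge0$, they satisfy
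\begin{equation}\label{eq:change}
\int_SF(Tx)\cJ(x)\,dx=\int_{S^+}F,\qquad\int_OF(Tx)\cJ(x)\,dx=\int_{O^+}F.
\end{equation}

Call $\{0\le s\le2r+t\}$ the \emph{valley} of the half-block. On each valley, set $\mu_0:=1-\varepsilon$ outside $S$ and
\[
\mu_0(x):=(1-\varepsilon)\frac{\eta(Tx)\cJ(x)}{1-\eta(x)},\qquad x\in S.
\]
For small $c_0$ and $\delta$, the fraction is within $\varepsilon/2$ of $1$. Hence $1-3\varepsilon/2\le\mu_0\le1-\varepsilon/2$ on the valleys. Their total volume is at most $5Mr\le5/\Lambda\le1/3$. Outside the valleys, let $\mu_0$ be the constant that makes it a probability density. This constant lies in $[1,1+\varepsilon]$.

Write $p_y:=\eta_y\mu_0$. On the valleys, $p_0$ and $p_1$ are at most $(1/2+\varepsilon/4)(1-\varepsilon/2)\le1/2$. Outside them, $\max\{p_0,p_1\}\ge1/2$. By construction,
\begin{equation}\label{eq:balance}
p_0(x)=p_1(Tx)\cJ(x),\qquad x\in S.
\end{equation}

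\medskip\noindent\emph{Step 3: flat boundaries are optimal.}
Let $W_0$ be the robust accuracy \eqref{eq:W} under $\mu_0$. We claim that every classifier satisfies
\begin{equation}\label{eq:certificate}
W_0(f)\le W_*:=\sum_{\text{half-blocks}}\Big\{\int_{s<0}p_0+\int_{s>2r}p_1\Big\}+\int_{\text{outside}}p_1,
\end{equation}
where the last integral is over the complement of the half-blocks. On that complement the bound is clear, since $p_0\le p_1$. On a half-block, we split the contribution to $W_0(f)$ into three parts.

(a) \emph{Label $0$ on $S$ and label $1$ on $S^+$.} If $x\in S\cap U_0$, then $Tx\notin U_1$ by Lemma~\ref{lem:sets}(i). So \eqref{eq:change} and \eqref{eq:balance} give
\[
\int_{S\cap U_0}p_0+\int_{S^+\cap U_1}p_1\le\int_{S^+}p_1.
\]

(b) \emph{Label $0$ on $\{t<s<2r+t\}$ and both labels on $\{s>2r+t\}$.} Take $x^0=(s,z)$ with $t<s<2r+t$. Let $x^i:=(s+2ri,z)$ for those $i\ge1$ for which this point is in the half-block. We show that
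\begin{equation}\label{eq:chain}
p_0(x^0)\1_{U_0}(x^0)+\sum_{i\ge1}\big\{p_0(x^i)\1_{U_0}(x^i)+p_1(x^i)\1_{U_1}(x^i)\big\}\le\sum_{i\ge1}p_1(x^i).
\end{equation}
The $i$th term on the left is at most $p_1(x^i)$, so this is clear if $x^0\notin U_0$. Let $x^0\in U_0$, and recall that $p_0(x^0)\le1/2$. If some $x^i$ is outside $U_0$, the first such point is also outside $U_1$ by Lemma~\ref{lem:sets}(i). Its term vanishes, while $p_1(x^i)\ge1/2$, and \eqref{eq:chain} follows. Otherwise all $x^i$ lie in $U_0$. At least $h_k/(32r)$ of them have $\Delta\ge c_0h_k^\beta$, so \eqref{eq:blocks} gives
\[
\sum_{i\ge1}\{p_1(x^i)-p_0(x^i)\}\ge\frac{c_0h_k^{\beta+1}}{16r}\ge\frac12.
\]
This again proves \eqref{eq:chain}. Integrating over $x^0$ bounds part (b) by $\int_{s>2r+t}p_1$.

(c) \emph{Label $1$ on $\{0<s<2r\}$ and both labels on $\{s<0\}$.} Repeat (b) with the labels exchanged and $x^i:=(s-2ri,z)$. This part is at most $\int_{s<0}p_0$.

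Up to null sets, the three parts account for each label at each point exactly once. This proves \eqref{eq:certificate}.

\medskip\noindent\emph{Step 4: perturbation.}
There are $N:=2Mw^{1-d}$ caps $O_1,\dots,O_N$, each of volume $v\asymp tw^{d-1}$. Let $O_i'$ be the translate of $O_i$ by $r$ in the $s$ direction. These $2N$ sets are disjoint up to null sets and lie in $\{0<s<2r\}$. For $\sigma\in\{-1,1\}^N$, define
\[
\mu_\sigma:=\mu_0+\theta\sum_{i=1}^N\sigma_i(\1_{O_i}-\1_{O_i'}),\qquad\theta:=\varepsilon\min\{1,(nv)^{-1/2}\}.
\]
This is a probability density with values in $[1-3\varepsilon,1+\varepsilon]\subset[\mu_-,\mu_+]$. Together with $\eta$, it defines a distribution $P_\sigma\in\cP$. Let $W_\sigma$ be the robust accuracy under $P_\sigma$. By \eqref{eq:certificate}, every classifier satisfies
\begin{equation}\label{eq:any}
W_\sigma(f)\le W_*+\theta\sum_{i=1}^N\sigma_i\xi_i(f),\qquad
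\xi_i(f):=\int(\1_{O_i}-\1_{O_i'})(\eta_0\1_{U_0}+\eta_1\1_{U_1}).
\end{equation}
Here $|\xi_i(f)|\le v$, and $\xi_i(f)$ does not depend on $\sigma$.

In each half-block, let $\phi_\sigma$ equal $\phi$ on the cells with $\sigma_i=1$ and $0$ elsewhere. Let $E_0$ be the union of the sets $\{s\le\phi_\sigma(z)\}$. Let $E_1$ be the union of the sets $\{s>\phi_\sigma^+(z)\}$ and the complement of the half-blocks. Every point of $E_1$ is at distance more than $2r$ from $E_0$. Within one half-block this is the defining property of the offset. In all other cases the first coordinates differ by at least $h_k/4>2r$.

Let $f_\sigma$ be the classifier given by Lemma~\ref{lem:sets}(ii). By Lemma~\ref{lem:transport}(i),
\[
W_\sigma(f_\sigma)\ge\int_{E_0}\eta_0\mu_\sigma+\int_{E_1}\eta_1\mu_\sigma
=W_*+\sum_{i:\sigma_i=1}\Big\{\int_{O_i}p_0-\int_{O_i^+}p_1+\theta\int_{O_i}\eta_0\Big\}.
\]
The first two integrals in the braces cancel by \eqref{eq:change} and \eqref{eq:balance}, and $\eta_0\ge1/2$ on $O_i$. Together with \eqref{eq:any}, this shows that under $P_\sigma$,
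\begin{equation}\label{eq:regret}
\Reg_r(f)\ge\frac{\theta v}2\#\{i:\sigma_i=1\}-\theta\sum_{i=1}^N\sigma_i\xi_i(f).
\end{equation}

\medskip\noindent\emph{Step 5: testing.}
We finish with Assouad's argument. If $\sigma$ and $\sigma'$ differ in one coordinate, then
\[
\operatorname{KL}(P_\sigma^{\otimes n},P_{\sigma'}^{\otimes n})\le n\int\frac{(\mu_\sigma-\mu_{\sigma'})^2}{\mu_{\sigma'}}\le16n\theta^2v\le\frac1{64}.
\]
By Pinsker's inequality, the total variation distance is at most $1/8$. Draw $\sigma$ uniformly and then the sample from $P_\sigma^{\otimes n}$. Pairing each $\sigma$ with its $i$th flip gives $\E\{\sigma_i\xi_i(\wh f)\}\le v/8$ for every estimator $\wh f$. Averaging \eqref{eq:regret} yields
\[
\cM_{n,r}\ge\frac{\theta vN}8\ge cMt\min\{1,(nv)^{-1/2}\}.
\]
For $0<\omega\le1$, take $w:=1/\lceil1/(\omega r)\rceil\asymp\omega r$. Then $t\asymp\omega^2r$ and $v\asymp\omega^{d+1}r^d$, so
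\[
\cM_{n,r}\ge c\,\psi(r)\,\omega^2\min\{1,(m\omega^{d+1})^{-1/2}\}.
\]
The choice $\omega=1$ gives $c\psi(r)(1+m)^{-1/2}$. The choice $\omega=(1+m)^{-1/(d+1)}$ gives $c\psi(r)(1+m)^{-2/(d+1)}$. This proves \eqref{eq:goal} and Theorem~\ref{thm:lower}.\qed

\subsection{Technical lemmas for the lower bound}

The first lemma modifies the constructions in Appendix C of \citet{ZPY} so that the number of sign changes is finite.

\begin{lemma}\label{lem:profile}
Fix $\Lambda\ge1$. For all small $r$, there are $M\ge c\psi(r)/r$ intervals $I_k\subset[0,1]$ with disjoint interiors and a function $0\le R\le2$ satisfying \eqref{eq:blocks}. The resulting $G$ satisfies the bounds of Assumption~\ref{ass:holder} of order $\beta$ with a constant $C$, and $\Leb\{|G|\le u\}\le Cu^\alpha$ for $u>0$. The constant $C$ does not depend on $r$ or $\Lambda$.
\end{lemma}

\begin{proof}
If $\alpha\le1$, then $\zeta$ is smooth. If $\alpha>1$, then $\beta\le1/\alpha$ by Assumption~\ref{ass:range}, and $\zeta$ is $1/\alpha$-H\"older. In both cases $\zeta$ is H\"older of order $\beta$, and
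\[
\Leb\{x\in[-1/2,1/2]:|\zeta(x)|\le u\}\le C\min\{1,u\}^{\alpha\vee1}.
\]
It suffices to check the sublevel bound for $G$ when $u\le1$.

\emph{Case 1: $\alpha\beta<1$, or $\alpha\beta=1$ and $\beta\le1$.}
Put $h:=(\Lambda r)^{1/(\beta+1)}$ and $M:=\lfloor h^{\alpha\beta-1}\rfloor\asymp\psi(r)/r$. Tile $[0,Mh]$ by intervals of length $h$, and let $R(x):=h^\beta+(x-Mh)_+^\beta$. Then
\[
G(x)=R(x)+\sum_kh^\beta\{\zeta((x-\tau_k)/h)-1\}.
\]
The function $R$ and the summands have uniformly bounded H\"older norms of order $\beta$, and the summands have disjoint supports. This gives the smoothness bound. Since $Mh\le h^{\alpha\beta}$ and $\alpha\le1/\beta$,
\[
\Leb\{|G|\le u\}\le CMh(u/h^\beta)^\alpha+u^{1/\beta}\le Cu^\alpha.
\]

\emph{Case 2: $\alpha\beta=1$ and $\beta>1$.}
Let $I_k:=[2^{-k},2^{1-k}]$ for those $k\ge1$ with $2^{-k(\beta+1)}\ge\Lambda r$, so that $M\asymp\log(e/r)$. Let $R(x):=x^\beta$. Then $|G^{(i)}(x)|\le Cx^{\beta-i}$ for $i\le\lceil\beta\rceil$. Integrating the bound on the top derivative gives the H\"older condition. Since $\beta>1$,
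\[
\Leb\{|G|\le u\}\le u^{1/\beta}+C\sum_{k\ge1}2^{-k}\min\{1,2^{k\beta}u\}\le Cu^{1/\beta}=Cu^\alpha.
\]

\emph{Case 3: $\alpha\beta>1$.}
Here $\alpha\le1$ by Assumption~\ref{ass:range}. Take $M=1$, $I_1=[0,1]$ and $R\equiv1$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\phi$ and $t$ be as in \eqref{eq:phi}, with $\delta$ smaller than a constant depending only on $d$ and $\varphi$.
\begin{enumerate}
\item[(i)] If $g$ equals $\phi$ on some cells and $0$ on the others, then $g^+$ equals $\phi^+$ on the former and $2r$ on the latter.
\item[(ii)] There are Borel maps $T:S\to S^+$ and $\cJ:S\to\R$ that satisfy $\|Tx-x\|_2=2r$, $|\cJ-1|\le C\delta$ and \eqref{eq:change}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be smooth and constant near the cell faces, with $\|\nabla^2g\|\le C\delta/r<1/(2r)$. The function maximized in the definition of $g^+(z)$ is strictly concave and has infinite inward slope at the boundary of its domain. Its maximizer is therefore its unique critical point $z'$. The critical point equation is equivalent to
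\[
z=\pi_g(z'):=z'-\frac{2r\nabla g(z')}{\sqrt{1+\|\nabla g(z')\|_2^2}}.
\]
Thus $\pi_g$ is a bijection of $\R^{d-1}$. It is a diffeomorphism because $\|D\pi_g-\mathrm{Id}\|\le C\delta$. It is the identity near the cell faces, so it maps each cell onto itself. Moreover,
\[
g^+(\pi_g(z'))=g(z')+\frac{2r}{\sqrt{1+\|\nabla g(z')\|_2^2}}.
\]
Hence the values of $g^+$ on a cell depend only on the values of $g$ on that cell. This proves (i).

For (ii), define
\[
g_a:=a\phi\quad(0\le a\le1),\qquad g_a:=(2-a)\phi+(a-1)t\quad(1\le a\le2),
\]
and write $\pi_a:=\pi_{g_a}$. These functions are of the type just considered, and they are nondecreasing in $a$. We have $g_0=0$, $g_1=\phi$ and $g_2=t$, so $g_0^+=2r$ and $g_2^+=2r+t$.

Each $x=(s,z)\in S$ satisfies $s=g_a(z)$ for exactly one $a$. With this $a$, set
\[
Tx:=\big(g_a^+(\pi_az),\,\pi_az\big)=x+\frac{2r\,(1,-\nabla g_a(z))}{\sqrt{1+\|\nabla g_a(z)\|_2^2}},\qquad\cJ(x):=\det D\pi_a(z).
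\]
Then $Tx\in S^+$, $\|Tx-x\|_2=2r$ and $|\cJ-1|\le C\delta$.

On each of $[0,1]$ and $[1,2]$, the maximizer defining $g_a^+(z)$ is unique and continuous in $a$. The envelope theorem gives $(\partial_ag_a^+)(\pi_az)=\partial_ag_a(z)\ge0$. For a cell $Z$, an index $a_*\in\{1,2\}$ and a Borel function $F\ge0$, it follows that
\begin{align*}
\int_Z\int_{2r}^{g_{a_*}^+(z)}F(s,z)\,ds\,dz
&=\int_0^{a_*}\!\int_ZF(g_a^+(z),z)\,\partial_ag_a^+(z)\,dz\,da\\
&=\int_0^{a_*}\!\int_ZF(g_a^+(\pi_az),\pi_az)\,\partial_ag_a(z)\det D\pi_a(z)\,dz\,da\\
&=\int_Z\int_0^{g_{a_*}(z)}F(T(s,z))\,\cJ(s,z)\,ds\,dz.
\end{align*}
Taking $a_*=1$ gives the second identity in \eqref{eq:change}. Taking $a_*=2$ and summing over the cells gives the first. In particular, $T$ pulls null sets back to null sets, so both identities extend to Lebesgue measurable $F$.
\end{proof}

\end{document}
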